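\documentclass[12pt,reqno]{amsart}
\usepackage{a4,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Meps}{M_\eps}
\newcommand{\tMeps}{\widetilde M_\eps}
\newcommand{\Uej}{U_{\eps,j}}
\newcommand{\Iej}{I_{\eps,j}}
\newcommand{\Vek}{V_{\eps,k}}
\newcommand{\Feps}{F_\eps}
\newcommand{\DN}{\mathrm{DN}}

\begin{document}

\title[Decoupling by lengthening the edges]
      {Dirichlet decoupling in branched quantum wave guides:
       a short proof by lengthening the edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A theorem of Post states that the shifted Dirichlet eigenvalues of a
  thin neighbourhood of a planar graph with small junctions converge
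  to the eigenvalues of decoupled Schr\"odinger operators on the
  edges. We give a short proof. Each junction holds enough energy to
  continue a function linearly to zero beyond the ends of the adjacent
  edges. This encloses the eigenvalues between the Dirichlet
  eigenvalues of slightly longer and slightly shorter edges. Curved
  edges need only one further substitution. The error obtained is of
  the optimal order $\eps$, where $2\eps$ is the width.
\end{abstract}

\maketitle

\section{Introduction}

A network of thin wires is often modelled by a metric graph $M_0$. To
justify the model, one compares the Laplacian on a neighbourhood
$\Meps$ of width $2\eps$ with an operator on $M_0$. Neumann boundary
conditions on $\Meps$ lead to Kirchhoff conditions at the vertices
\cite{RS01,KZ01,EP05}. With Dirichlet conditions the transversal
ground state energy has to be subtracted, and the limit depends on the
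shape of the junctions. Post \cite{Pos05} proved that small junctions
decouple the edges. For straight edges, general junctions were later
treated by scattering theory \cite{MV08,Gri08}. The purpose of this
note is to give a simpler proof of Post's theorem.

\subsubsection*{Main result}
Let $M_0\subset\R^2$ be a finite graph with edges $e_j$, $j\in J$, of
length $\ell_j$ and curvature $\kappa_j$. The set $\Meps$ consists of
strips $\Uej$ of width $2\eps$ along the edges and of vertex
neighbourhoods $\Vek$, $k\in K$, which are copies of fixed sets $V_k$
scaled by $\eps$. Section~\ref{sec:prelim} recalls the standing
assumptions of \cite{Pos05}. Let $\lambda_1=\pi^2/4$ and
$\lambda_2=\pi^2$ be the first two Dirichlet eigenvalues of
$F=(-1,1)$. The \emph{smallness condition} reads
\begin{equation}
  \label{eq:small}
  \lambda_1^{\DN}(V_k)>\lambda_1,\qquad k\in K.
\end{equation}
Here $\lambda_n^{\DN}(V_k)$ are the eigenvalues of the Laplacian on
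$V_k$ with Neumann conditions where the strips are attached and
Dirichlet conditions elsewhere. Eigenvalues are always listed in
increasing order with multiplicity.

\begin{theorem}
  \label{thm:main}
  Assume \eqref{eq:small}. Let $\lambda_n(\eps)$ be the Dirichlet
  eigenvalues of $\Meps$, and let $\lambda_n(0)$ be the eigenvalues of
  $\bigoplus_j(-d^2/dx^2-\kappa_j^2/4)$ with Dirichlet conditions at
  both ends of each edge. Then, for every $n$,
  \[
    \lambda_n(\eps)-\frac{\lambda_1}{\eps^2}\to\lambda_n(0),
    \qquad\eps\to0.
  \]
  More precisely, there are $C,c_0>0$ such that
  \begin{equation}
    \label{eq:rate}
    \Bigl|\lambda_n(\eps)-\frac{\lambda_1}{\eps^2}-\lambda_n(0)\Bigr|
    \le Cn^2\eps\qquad\text{whenever } n\eps\le c_0.
  \end{equation}
\end{theorem}

The convergence is \cite[Theorem~1.1]{Pos05}, whose proof gives the
error $O(\eps^{1/2})$ for fixed $n$. For straight edges the order
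$\eps$, and indeed complete expansions, are known from the much longer
analysis in \cite{Gri08}.

The difficulty lies in the lower bound. The first transversal mode of
a function on $\Meps$ does not vanish at the ends of the edges, so it
is not a test function for the limit operator. In \cite{Pos05} its end
values are \emph{subtracted} by means of a cut-off function. This
creates cross terms in the norm and in the energy. They are balanced
with an auxiliary parameter and passed, together with an a priori
eigenvalue bound, to a comparison lemma for almost isometric maps. The
same scheme underlies later work on Robin problems \cite{KOP20}.

We leave the first mode unchanged and \emph{continue} it linearly to
zero over an additional length of order $\eps$. Its norm can only
grow, and by \eqref{eq:small} the junction pays for the added energy.
The outcome is the single inequality \eqref{eq:key}, which has no
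error term and to which the min-max principle applies directly. Cross
terms, the auxiliary parameter, the a priori bound and the comparison
lemma all disappear, and the two bounds need not be proved again for
curved edges.

The other ingredients are known, and we prove what we use of them.
Lemma~\ref{lem:vertex} combines \cite[Lemmas~3.2 and~3.3]{Pos05}, and
the transversal gap enters as in \cite[Lemma~3.1]{Pos05}. The
substitution in Section~\ref{sec:curved} is the standard one of
\cite{ES89,DE95}; see \cite{KS12} for its treatment by quadratic forms
under weak regularity assumptions. Reading a boundary term as the
energy of a linear tail is the classical idea of the extrapolation
length of a Robin condition.

Section~\ref{sec:prelim} fixes the setting.
Section~\ref{sec:straight} proves the enclosure for straightened
edges, and Section~\ref{sec:curved} deduces Theorem~\ref{thm:main}.
The examples in Section~\ref{sec:examples} are not needed for the
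proof.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\eps$ is small, and all constants are independent of
$\eps$ and $n$. We use the min-max principle
\[
  \lambda_n(q)=\inf_{\dim L=n}\ \sup_{0\ne u\in L}\frac{q(u)}{\|u\|^2}
\]
for a closed non-negative form $q$ with discrete spectrum, where $L$
runs through the subspaces of a form core \cite{Dav96}. In particular,
if the ratio of two positive forms is $1+O(\eps)$, then so is the
ratio of their $n$-th eigenvalues.

\subsubsection*{Definition of the limit operator}
Parametrise $e_j$ by arclength by a $C^3$ curve $\gamma_j$ on
$I_j=(0,\ell_j)$. As in \cite[Remark~4.1]{Pos05}, $\kappa_j$ vanishes
near the ends of $I_j$; we extend it by zero to $\R$. In order to work
with positive forms we set
\[
  \Lambda:=1+\tfrac14\max_j\|\kappa_j\|_\infty^2,\qquad
  W_j:=\Lambda-\tfrac14\kappa_j^2 .
\]
Thus $W_j$ is Lipschitz and $1\le W_j\le\Lambda$. For small $s$ of
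either sign, let $\nu_n(s)$ be the eigenvalues of
\[
  q_0(f):=\sum_j\int\bigl(|f_j'|^2+W_j|f_j|^2\bigr)\,dx,\qquad
  f\in\bigoplus_j H_0^1(-s,\ell_j+s).
\]
The increasing affine map of $I_j$ onto $(-s,\ell_j+s)$ has slope
$1+O(s)$ and moves points by at most $|s|$. It therefore changes
$W_j$, and every Rayleigh quotient, by a factor $1+O(s)$. Hence
\begin{equation}
  \label{eq:length}
  \nu_n(s)=(1+O(s))\,\nu_n(0),\qquad \nu_n(0)=\lambda_n(0)+\Lambda .
\end{equation}

\subsubsection*{Definition of the approximating space}
Let $\Feps=(-\eps,\eps)$, and let $\Iej$ be open intervals with
\[
  (a\eps,\ell_j-a\eps)\subset\Iej\subset I_j
\]
for a fixed $a\ge0$. The strip $\Uej$ is the diffeomorphic image of
$\Iej\times\Feps$ under $(x,y)\mapsto\gamma_j(x)+y\,\mathbf n_j(x)$,
where $\mathbf n_j$ is the unit normal with
$\mathbf n_j'=\kappa_j\gamma_j'$. In these coordinates the Euclidean
metric is
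\begin{equation}
  \label{eq:metric}
  w^2dx^2+dy^2,\qquad w:=1+y\,\kappa_j(x).
\end{equation}
The boundary of the bounded open set $V_k$ contains one copy of $F$
for each edge end at the $k$-th vertex. We call these copies the
\emph{openings} and denote their union by $\Sigma_k$. As in
\cite[Section~2]{Pos05}, each opening has a product collar
$(0,\tau)\times F$ in $V_k$. Scaling by $\eps$ gives $\Vek$ and
$\Sigma_{\eps,k}$. The open set $\Meps$ consists of the disjoint
pieces $\Uej$ and $\Vek$, each end of a strip being joined to its
opening.

Let $\tMeps$ be the \emph{straightened} space, that is, $\Meps$ with
\eqref{eq:metric} replaced by $dx^2+dy^2$ on every strip. The two
metrics agree near the openings.

\subsubsection*{Definition of the operator on the straightened space}
In $L_2(\tMeps)$ we consider the form
\begin{multline}
  \label{eq:form}
  q_\eps(u):=\sum_j\int_{\Iej\times\Feps}
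    \Bigl[|\partial_xu|^2+W_j|u|^2
      +\Bigl(|\partial_yu|^2-\frac{\lambda_1}{\eps^2}|u|^2\Bigr)\Bigr]\\
  +\sum_k\int_{\Vek}
    \Bigl[\Lambda|u|^2+\Bigl(|du|^2-\frac{\lambda_1}{\eps^2}|u|^2\Bigr)\Bigr]
\end{multline}
with domain $H_0^1(\tMeps)$ and core $C_{\mathrm c}^1(\tMeps)$. The
smallness condition is used only in the following estimate.

\begin{lemma}
  \label{lem:vertex}
  Assume \eqref{eq:small}. There is $c\in(0,\lambda_2-\lambda_1]$ such
  that
  \[
    \|du\|_{\Vek}^2-\frac{\lambda_1}{\eps^2}\|u\|_{\Vek}^2
    \ge\frac c{\eps^2}\|u\|_{\Vek}^2+\frac c\eps\|u\|_{\Sigma_{\eps,k}}^2
  \]
  for all $k$ and all $u\in C_{\mathrm c}^1(\tMeps)$.
\end{lemma}

\begin{proof}
  All four terms scale alike, so we may work on $V_k$ with $\eps=1$.
  Put $\mu=\lambda_1^{\DN}(V_k)$. The inequality
  $\|du\|^2\ge\mu\|u\|^2$ can be rewritten as
  \[
    \|du\|^2-\lambda_1\|u\|^2
    \ge\frac{\mu-\lambda_1}{\mu+1}\bigl(\|du\|^2+\|u\|^2\bigr).
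  \]
  Since $\mu>\lambda_1$, the right-hand side controls $\|u\|^2$. It
  also controls $\|u\|_{\Sigma_k}^2$: on each collar, apply
  $|g(0)|^2\le\int_0^\tau(2\tau^{-1}|g|^2+2\tau|g'|^2)$ to
  $g=u(\cdot,y)$ and integrate over $y\in F$.
\end{proof}

\section{Enclosure of the eigenvalues: straightened edges}
\label{sec:straight}

\begin{theorem}
  \label{thm:enclosure}
  Assume \eqref{eq:small} and put $\delta:=2\eps/c$, with $c$ from
  Lemma~\ref{lem:vertex}. For small $\eps$ and all $n$,
  \[
    \min\bigl\{\nu_n(\delta),\,c/\eps^2\bigr\}
    \le\lambda_n(q_\eps)\le\nu_n(-a\eps).
  \]
\end{theorem}

In the proof, $\phi_\eps$ denotes the positive normalised first
Dirichlet eigenfunction of $\Feps$.

\subsubsection*{Upper bound}
Given $f\in\bigoplus_jH_0^1(a\eps,\ell_j-a\eps)$, set
$u=f_j(x)\phi_\eps(y)$ on $(a\eps,\ell_j-a\eps)\times\Feps$ and $u=0$
elsewhere. Then $\|u\|=\|f\|$ and $q_\eps(u)=q_0(f)$, and the min-max
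principle gives the upper bound.

\subsubsection*{Lower bound}
Given $u\in C_{\mathrm c}^1(\tMeps)$, let
$f_j(x):=\int_{\Feps}u(x,y)\phi_\eps(y)\,dy$ for
$x\in\overline{\Iej}$. For fixed $x$, with norms taken in
$L_2(\Feps)$, we have
\[
  \|u\|\ge|f_j|,\qquad
  \|\partial_xu\|\ge|f_j'|,\qquad
  \|\partial_yu\|^2-\frac{\lambda_1}{\eps^2}\|u\|^2
  \ge\frac{\lambda_2-\lambda_1}{\eps^2}\bigl(\|u\|^2-|f_j|^2\bigr).
\]
The first two inequalities are Cauchy--Schwarz, and the third follows
by expanding $u(x,\cdot)$ in the Dirichlet eigenfunctions of $\Feps$.
Insert them and Lemma~\ref{lem:vertex} into \eqref{eq:form}. Since the
openings are exactly the ends of the strips, we get
\begin{equation}
  \label{eq:robin}
  q_\eps(u)\ge\sum_j\Bigl[\int_{\Iej}\bigl(|f_j'|^2+W_j|f_j|^2\bigr)
     +\frac c\eps\sum_{p\in\partial\Iej}|f_j(p)|^2\Bigr]
     +\frac c{\eps^2}\bigl(\|u\|^2-\|f\|^2\bigr).
\end{equation}
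The norms are now those of $L_2(\tMeps)$ and $\bigoplus_jL_2(\Iej)$,
and $\|f\|\le\|u\|$.

Continue $f_j$ beyond each endpoint $p$ of $\Iej$ by the linear
function which goes from $f_j(p)$ to $0$ over the length $\delta$, and
by zero afterwards. This defines
$\hat f\in\bigoplus_jH_0^1(-\delta,\ell_j+\delta)$, linear in $u$,
with $\|\hat f\|\ge\|f\|$. As soon as $\Lambda\delta^2\le1$, the tail
at $p$ contributes to $q_0(\hat f)$ at most
\[
  \Bigl(\frac1\delta+\Lambda\delta\Bigr)|f_j(p)|^2
  \le\frac2\delta|f_j(p)|^2=\frac c\eps|f_j(p)|^2 .
\]
Therefore \eqref{eq:robin} implies
\begin{equation}
  \label{eq:key}
  q_\eps(u)\ge q_0(\hat f)+\frac c{\eps^2}\bigl(\|u\|^2-\|f\|^2\bigr).
\end{equation}

Every $n$-dimensional subspace of $C_{\mathrm c}^1(\tMeps)$ contains
some $u\ne0$ for which $\hat f$ is orthogonal to the first $n-1$
eigenfunctions of $q_0$ on the lengthened edges. For this $u$ we have
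$q_0(\hat f)\ge\nu_n(\delta)\|\hat f\|^2\ge\nu_n(\delta)\|f\|^2$, so
\eqref{eq:key} gives
$q_\eps(u)\ge\min\{\nu_n(\delta),c/\eps^2\}\,\|u\|^2$. The min-max
principle yields the lower bound. \qed

\begin{remark}
  The argument also covers the abstract straight-edged manifolds of
  \cite[Section~2]{Pos05}, where $F$ is any compact connected
  $m$-dimensional cross section with $\lambda_1>0$. Connectedness
  gives $\lambda_2>\lambda_1$, and the four terms in
  Lemma~\ref{lem:vertex} acquire the common factor $\eps^{m-1}$ under
  scaling. Moreover, the collars serve only to prove the trace
  inequality, so they can be dispensed with if $V_k$ is Lipschitz.
\end{remark}

\section{Curved edges}
\label{sec:curved}

\subsubsection*{Comparison with the straightened space}
For $u\in C_{\mathrm c}^1(\Meps)$ put $v:=w^{1/2}u$ on the strips and
$v:=u$ on the vertex neighbourhoods. Since $w=1$ near the openings,
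this is a bijection onto $C_{\mathrm c}^1(\tMeps)$, and
$\|v\|_{\tMeps}=\|u\|_{\Meps}$. By \eqref{eq:metric},
\[
  \|du\|_{\Uej}^2=\int_{\Iej\times\Feps}
   \Bigl[\frac1{w^2}\Bigl|\partial_xv-\frac{y\kappa_j'}{2w}v\Bigr|^2
        +\Bigl|\partial_yv-\frac{\kappa_j}{2w}v\Bigr|^2\Bigr]\,dx\,dy .
\]
As $|y|<\eps$, the first term of the integrand equals
$|\partial_xv|^2+O(\eps)(|\partial_xv|^2+|v|^2)$. In the second, we
integrate the mixed term $-\frac{\kappa_j}{2w}\partial_y|v|^2$ by
parts and obtain
\[
  \int_{\Feps}\Bigl|\partial_yv-\frac{\kappa_j}{2w}v\Bigr|^2dy
  =\int_{\Feps}\Bigl(|\partial_yv|^2-\frac{\kappa_j^2}{4w^2}|v|^2\Bigr)dy ,
\]
where $\kappa_j^2/(4w^2)=\kappa_j^2/4+O(\eps)$. Summing over all
pieces gives
\[
  \|du\|_{\Meps}^2+\Bigl(\Lambda-\frac{\lambda_1}{\eps^2}\Bigr)\|u\|_{\Meps}^2
  =q_\eps(v)+O(\eps)\sum_j\int_{\Iej\times\Feps}
     \bigl(|\partial_xv|^2+|v|^2\bigr).
\]
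The last sum is at most $q_\eps(v)$. Indeed, $W_j\ge1$, and both round
brackets in \eqref{eq:form} have non-negative integrals, by the
definition of $\lambda_1$ and by Lemma~\ref{lem:vertex}. The left-hand
side is thus $(1+O(\eps))\,q_\eps(v)$, whence
\begin{equation}
  \label{eq:compare}
  \lambda_n(\eps)-\frac{\lambda_1}{\eps^2}+\Lambda
  =(1+O(\eps))\,\lambda_n(q_\eps).
\end{equation}

\subsubsection*{Spectral convergence}
We can now prove Theorem~\ref{thm:main}. Using test functions on a
single edge, we see that
$\nu_n(0)\le\Lambda+\pi^2n^2/\ell_j^2=O(n^2)$. So $\nu_n(0)\le c/\eps^2$
if $n\eps\le c_0$ and $c_0$ is small enough. By \eqref{eq:length},
both bounds in Theorem~\ref{thm:enclosure} then combine to
$\lambda_n(q_\eps)=(1+O(\eps))\,\nu_n(0)$. With \eqref{eq:compare} we
arrive at
\[
  \lambda_n(\eps)-\frac{\lambda_1}{\eps^2}+\Lambda
  =(1+O(\eps))\,\nu_n(0)=\lambda_n(0)+\Lambda+O(n^2\eps),
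\]
which is \eqref{eq:rate}. \qed

\section{Examples}
\label{sec:examples}

\subsubsection*{The order of the error is optimal}
Let $M_0=[0,1]\times\{0\}$. For $0<b<1$, let $\Meps^b\supset M_0$ be
the open $\eps$-neighbourhood of $[b\eps,1-b\eps]\times\{0\}$. As
$V_k$ we take half a unit disc with a $1\times2$ rectangle attached.
This set lies in a square of side $2$ which has the opening as one
side. Extension by zero gives
$\lambda_1^{\DN}(V_k)\ge\pi^2/4+\pi^2/16$, so \eqref{eq:small} holds.

Let $E^b(\eps)$ be the first Dirichlet eigenvalue of $\Meps^b$ minus
$\lambda_1/\eps^2$. With $t=1-\eps$, the set $M_\eps^{3/4}$ is
congruent to $t\,M_{\eps/t}^{1/4}$, and therefore
\[
  E^{3/4}(\eps)=(1-\eps)^{-2}E^{1/4}(\eps/t).
\]
Hence $E^{1/4}$ and $E^{3/4}$ cannot both be $\pi^2+o(\eps)$.

\subsubsection*{Junctions with bound states}
Let the edges be straight. Instead of \eqref{eq:small}, suppose that
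there are integers $N_k\ge0$ and $R>0$ with the following two
properties. First, $\lambda_{N_k+1}^{\DN}(V_k)>\lambda_1$. Second,
$V_k$ with strips of length $R$ attached has $N_k$ Dirichlet
eigenvalues below $\lambda_1$. This is the condition of \cite{Pan17};
a T-junction satisfies it with $N_k=1$ \cite[Section~3]{Pan17}. With
$N=\sum_kN_k$ we then have, for fixed $n$,
\[
  \lambda_{N+n}(\eps)-\frac{\lambda_1}{\eps^2}=\lambda_n(0)+O(\eps).
\]
In \cite{Pan17} this is obtained by excluding threshold resonances and
invoking scattering theory. It also follows from the argument of
Section~\ref{sec:straight}.

For the lower bound, start from an $(N+n)$-dimensional subspace and
require in addition that $u$ be orthogonal, on each $\Vek$, to the
first $N_k$ eigenfunctions of the mixed problem. For such $u$ the
proof of Lemma~\ref{lem:vertex} works with
$\mu=\lambda_{N_k+1}^{\DN}(V_k)$, and the rest is unchanged. For the
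upper bound, replace $a$ by $a+R$ and add to the test space the $N$
rescaled Dirichlet eigenfunctions given by the second property. They
do not overlap the test functions on the edges, and $q_\eps\le0$ on
their span for small $\eps$. Thus
\[
  \min\bigl\{\nu_n(\delta),\,c/\eps^2\bigr\}
  \le\lambda_{N+n}(q_\eps)\le\nu_n(-(a+R)\eps).
\]
Since $\tMeps=\Meps$ here, the claim follows from \eqref{eq:length}.

\end{document}
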